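\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{Connected Choice and the Sufficiency of\\ Local Incentive Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kartik and Kleiner characterize when local incentive constraints imply global ones on a whole type space, assuming that mechanisms have finite range and strict-preference sets are open. I show that their characterization remains true without the second assumption and becomes false without the first. I then give necessary and sufficient conditions for mechanisms with infinite, precompact range, for continuous utility on a compact type space. Neither transfers nor smoothness is needed. A condition on ties is needed, unless local constraints have a uniform radius. For an expected-utility agent choosing among lotteries, under mild conditions, local constraints suffice exactly when a change of coordinates makes the type space convex and utility affine.
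\end{abstract}

\section{Introduction}

Incentive compatibility (IC) imposes a constraint for every pair of types. Most solution methods keep only the constraints between nearby types. For which preferences is nothing lost by doing so?

\citet{KK}, henceforth KK, give two answers. Their Proposition 1 says that local IC implies IC on \emph{every line segment} of types if and only if the types that choose a given action form a convex set and a condition on indifferences holds. A designer who faces one multidimensional type space needs less, and their Proposition 2 addresses her problem. It says that local IC implies IC on the \emph{whole type space} if and only if preferences have ``connected choice'' and ``thin indifferences.'' This second answer has two restrictions that the first does not. The set of types that strictly prefer one action to another must be open, and mechanisms must have finite range. The latter excludes any mechanism that separates a continuum of types.

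This paper deals with both restrictions. Proposition~\ref{p:finite} shows that openness can simply be deleted: for finite range, KK's two conditions are necessary and sufficient for arbitrary preferences.

Finite range cannot simply be deleted. In Hotelling's model on a disc with linear travel costs, every locally IC mechanism with finite range is IC, but some locally IC mechanisms with infinite range are not (Example~\ref{x:hotelling}). The main result, Proposition~\ref{p:main}, identifies what is missing. Let utility be continuous and the type space compact, and consider all mechanisms whose range lies in a compact set. Local IC implies IC if and only if there is connected choice and indifferences are thin on all \emph{compact} menus. The result assumes that an action involved in a tie can be slightly improved. This is so with money, and also in models without money in which utility is strictly quasiconcave. If the neighborhoods in local IC have a common radius, no assumption on ties is needed (Proposition~\ref{p:uniform}). Counterexamples show that Proposition~\ref{p:main} fails without either of its compactness assumptions, or without its assumption on ties.

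For choice among lotteries, the conditions take a concrete form. If types differ in their preferences, local IC suffices exactly when every nontrivial mixture of two types' utilities represents the preferences of some type (Proposition~\ref{p:mix}). If, moreover, types lie in $\R^n$ and some action strictly dominates another, this means that preferences are represented by
\[
v(a)\cdot\varphi(\theta)+w(a),
\]
with $\varphi$ a homeomorphism onto a convex subset of $\R^n$ (Proposition~\ref{p:affine}). Thus, up to the labeling of types, the standard affine model is the only one in this class in which local constraints suffice.

\paragraph{Related Literature.}
The closest work is KK, whose framework I use. The mechanism that establishes necessity (Lemma~\ref{l:construct}) is theirs, as is the idea of enlarging a menu until a contradiction appears. \citet{Carroll} introduced the notion of local IC used here. He proved its sufficiency on convex domains of expected-utility preferences, and its insufficiency on domains that are nonconvex in a strong sense. Proposition~\ref{p:mix} gives an exact version of that dichotomy for compact type spaces. \citet{KRSYZ} characterize sufficiency on finite graphs of strict preferences by a condition on paths, and \citet{KR} find nonconvex domains with transfers on which local IC suffices. For the related question of implementability, see \citet{ABHM} and \citet{AK}.

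Connectedness plays a parallel role in optimal transport, which corresponds to quasilinear utility. \citet{Loeper} ties connected contact sets to the Ma--Trudinger--Wang condition. \citet{TW} and \citet{LT} derive local-to-global principles from versions of that condition. Those results use smoothness, twist conditions, and generalized convexity of the domains. The proofs below use none of these, nor is a numeraire assumed.

\section{Connected Choice and Local Incentive Constraints}\label{s:general}

Types belong to a connected topological space $\Theta$ in which points are closed; a convex subset of $\R^n$ is the leading case. The set of actions is $A$, and utility is $u:A\times\Theta\to\R$. Under a mechanism $m:\Theta\to A$, type $\theta$ \emph{envies} $\theta'$ if $u(m(\theta'),\theta)>u(m(\theta),\theta)$.

\begin{definition}
A mechanism is \emph{IC on} $O\subset\Theta$ if no type in $O$ envies another type in $O$. It is \emph{IC} if it is IC on $\Theta$. It is \emph{locally IC} if every $\theta$ has an open neighborhood $N_\theta$ such that $\theta$ neither envies nor is envied by any type in $N_\theta$.
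\end{definition}

Local IC does not say that the mechanism is IC on $N_\theta$: two neighbors of $\theta$ may envy each other.

For a finite menu $B\subset A$, let $U_B(\theta):=\max_{b\in B}u(b,\theta)$, with $U_\emptyset:=-\infty$. The types that strictly, or weakly, prefer $a$ to the menu are
\[
S(a,B):=\{\theta:u(a,\theta)>U_B(\theta)\},\qquad
W(a,B):=\{\theta:u(a,\theta)\ge U_B(\theta)\}.
\]

\begin{definition}[KK]
$u$ has \emph{connected choice} if $S(a,B)$ is connected for every action $a$ and finite menu $B$. It has \emph{thin indifferences} if, for every such $a$ and $B$,
\begin{equation}\label{e:thin}
S(a,B)\ne\emptyset\quad\Longrightarrow\quad W(a,B)\subset\cl S(a,B).
\end{equation}
\end{definition}

Requiring each $S(a,B)$ to be convex gives KK's \emph{convex choice}.

\subsection{Finite Range}

\begin{proposition}\label{p:finite}
For any $u$, the following are equivalent:
\begin{enumerate}
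\item $u$ has connected choice and thin indifferences;
\item local IC implies IC for all mechanisms with finite range.
\end{enumerate}
\end{proposition}

Proofs are collected in Appendix~\ref{a:proofs}. KK obtain this equivalence when all strict-preference sets are open. Without openness they prove sufficiency under a stronger condition on indifferences, which is not necessary.\footnote{It requires $W(a,B)\subset\cl S(a,B)$ unless a single member of $B$ is weakly better than $a$ for all types. This fails for $u(a,\theta)=a\theta$ with $A=\{-1,0,1\}$ and $\Theta=[-1,1]$.} Openness lets them pass to a type with no indifferences. The proof here keeps the indifferences and enlarges the menu in lexicographic fashion. Its first priority is to add actions that a fixed envious type finds suboptimal.

\subsection{Infinite Range}

From now on, assume that
\begin{equation}\label{e:C}
\text{$\Theta$ is a compact metric space, $A$ is a metric space, and $u$ is continuous.}\tag{C}
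\end{equation}
The definitions of $U_B$, $S(a,B)$, and $W(a,B)$ then extend to compact menus, and $U_B$ is continuous. Call a mechanism \emph{precompact} if its range lies in a compact subset of $A$. When $A$ is compact, every mechanism is precompact.

\begin{example}\label{x:hotelling}
$\Theta$ is the closed unit disc in $\R^2$. An action is a location $y\in\Theta$ and a price $t\in\R$, and $u((y,t),\theta)=-\|y-\theta\|-t$ with the Euclidean norm. Appendix~\ref{a:examples} verifies connected choice and thin indifferences. Let
\[
a=(0,0),\qquad B=\{(y,1/3):\|y\|\le1/3\},\qquad\text{so that}\qquad U_B(\theta)=-\max\{\|\theta\|,1/3\}.
\]
Assign $a$ to the types with $\|\theta\|\ge2/3$, and let all others choose from $B$. Types with $\|\theta\|<1/3$ envy the recipients of $a$, and there is no other envy. The mechanism is locally IC and precompact, but not IC.
\end{example}

In the example, a whole annulus of types is indifferent between $a$ and the infinite menu $B$. No finite menu reveals this.

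\begin{definition}
$u$ has \emph{strongly thin indifferences} if \eqref{e:thin} holds for every action $a$ and compact menu $B$.
\end{definition}

\begin{definition}
$u$ has \emph{improvable ties} if, whenever $u(a,\theta)=u(a',\theta)$ and $a\ne a'$, every neighborhood of $a$ contains an action that $\theta$ strictly prefers to $a$.
\end{definition}

Ties are improvable if preferences are locally nonsatiated. They are also improvable if $A\subset\R^k$ is convex and each $u(\cdot,\theta)$ is strictly quasiconcave, so bliss points are allowed. Here is the main result.

\begin{proposition}\label{p:main}
Assume \eqref{e:C} and improvable ties. The following are equivalent:
\begin{enumerate}
\item $u$ has connected choice and strongly thin indifferences;
\item local IC implies IC for all precompact mechanisms.
\end{enumerate}
\end{proposition}

Connected choice still needs to be checked only on finite menus.

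\begin{example}
Let $A\subset\Theta\subset\R^n$ be compact and convex, and $u(a,\theta)=-\|a-\theta\|$ for a strictly convex norm. KK point out that convex choice fails for $\ell^p$ norms with $p\ne2$. Ties are improvable, by strict quasiconcavity. Suppose $a\notin B$, $\theta\in W(a,B)$, and $\eta\ne\theta$ lies on the segment from $\theta$ to $a$. For $b\in B$,
\[
\|\eta-b\|\ge\|\theta-b\|-\|\theta-\eta\|\ge\|\theta-a\|-\|\theta-\eta\|=\|\eta-a\|.
\]
By strict convexity, equality throughout would force $b=a$. Hence $\eta\in S(a,B)$. So $S(a,B)$ is star-shaped around $a$ and dense in $W(a,B)$, and every locally IC mechanism is IC.
\end{example}

The assumption on ties is needed only because the neighborhoods $N_\theta$ can be arbitrarily small. Say that a mechanism is \emph{uniformly locally IC} if, for some $r>0$, no type envies a type at distance less than $r$. By the Lebesgue number lemma, this is the same as being IC on a neighborhood of each type.

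\begin{proposition}\label{p:uniform}
Assume \eqref{e:C}. The following are equivalent:
\begin{enumerate}
\item $u$ has strongly thin indifferences, and $W(a,B)$ is connected whenever $B$ is finite and $S(a,B)\ne\emptyset$;
\item uniform local IC implies IC for all precompact mechanisms.
\end{enumerate}
\end{proposition}

\paragraph{Proof idea.}
Suppose a uniformly locally IC mechanism is not IC. A generic envious type $\theta_0$ has an essentially unique favorite $b$ in the closure of the range. Among the types that receive $b$ in the limit, pick one for which the set $L$ of actions no better than $b$ is maximal. Strongly thin indifferences make the property of receiving $b$ in the limit spread through the connected set $W(b,L)$. That set contains $\theta_0$, which is a contradiction.

Under local IC alone, there may be singular types near which the mechanism is not IC. Such a type can be made nonsingular by offering everyone a slightly better version of its action. A second argument of Baire type shows that, if singular types exist, all of them can be treated in this way while the payoffs near one of them barely change. The uniform case then implies that this type was not singular after all.

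\medskip

The assumptions of Proposition~\ref{p:main} cannot be discarded. Appendix~\ref{a:examples} gives locally IC mechanisms that are not IC, despite connected choice and strongly thin indifferences, in each of three cases: the mechanism is not precompact; the type space is not compact; or ties are not improvable for a single type. In each case the other assumptions hold, and the type space can be taken to be a convex Euclidean set.

\section{Convex Environments}\label{s:convex}

As in \citet{KLR} and KK, the environment is \emph{convex} if $\{u(a,\cdot):a\in A\}$ is a convex set of functions. Expected utility over lotteries is the main example. In this section $\Theta$ is a compact connected metric space and each $u(a,\cdot)$ is continuous. I identify $a$ with $u(a,\cdot)$ and give $A$ the supremum metric, so that \eqref{e:C} holds. For lotteries over a compact metric space of outcomes with jointly continuous Bernoulli utility, $A$ is compact and all mechanisms are precompact.

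Ties need not be improvable here, since a type may have two favorite outcomes. It is enough that no type be \emph{totally indifferent}, that is, indifferent among all actions.

\begin{definition}
Preferences are \emph{closed under mixtures} if, for all $\theta,\theta'\in\Theta$ and $\lambda\in[0,1]$, the function $\lambda u(\cdot,\theta)+(1-\lambda)u(\cdot,\theta')$ is either constant or ranks actions as some type does.
\end{definition}

A \emph{preference class} is the set of all types with a given ranking of $A$. Let $\D$ be the vector space spanned by the differences $u(a,\cdot)-u(a',\cdot)$.

\begin{proposition}\label{p:mix}
Assume the environment is convex and no type is totally indifferent. The following are equivalent:
\begin{enumerate}
\item preferences are closed under mixtures, every preference class is connected, and $u$ has strongly thin indifferences;
\item local IC implies IC for all precompact mechanisms.
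\end{enumerate}
If $\dim\D<\infty$, ``strongly thin'' can be replaced by ``thin.'' If distinct types have distinct preferences, both statements are equivalent to closure under mixtures alone, and to local IC implying IC for all mechanisms.
\end{proposition}

With Euclidean types, closure under mixtures pins down the functional form. An action \emph{strictly dominates} another if all types strictly prefer it.

\begin{proposition}\label{p:affine}
Assume $\Theta\subset\R^n$, the environment is convex, and some action strictly dominates another. Assume also that either distinct types have distinct preferences or each $u(a,\cdot)$ is differentiable. The following are equivalent:
\begin{enumerate}
\item local IC implies IC for all mechanisms with finite range;
\item local IC implies IC for all precompact mechanisms;
\item $u$ has thin indifferences, and each type $\theta$ ranks actions by $v(a)\cdot\varphi(\theta)+w(a)$, where $v:A\to\R^n$, $w:A\to\R$, and $\varphi:\Theta\to\R^n$ is continuous with convex image and connected level sets.
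\end{enumerate}
These statements imply $\dim\D\le n+1$. If distinct types have distinct preferences, $\varphi$ is a homeomorphism onto its image and thin indifferences can be omitted from statement 3.
\end{proposition}

KK's Propositions 5 and 6 obtain the affine form in the original coordinates from directional single crossing, a close relative of convex choice. Proposition~\ref{p:affine} assumes no single crossing and starts from the sufficiency of local IC itself. In exchange it needs a compact type space, and it must allow the map $\varphi$.

To illustrate, let $\Theta=[-1,1]^2$ and consider lotteries over four outcomes with utilities $0$, $1$, $\varphi_1(\theta)$, and $\varphi_2(\theta)$. If $\varphi(\theta)=(\theta_1,\theta_2^3)$, convex choice fails but every locally IC mechanism is IC. If $\varphi(\theta)=(\theta_1,\theta_2+\theta_1^2)$, the image is not convex, so closure under mixtures fails. Then some locally IC mechanism with finite range is not IC.

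\section{Conclusion}

Connected choice and thin indifferences characterize the sufficiency of local IC for finite range, with no regularity assumption. For infinite range, on compact type spaces and subject to the condition on ties, the only further requirement is that indifferences be thin on compact menus. With lotteries, the conditions lead back to the affine model, up to a change of coordinates.

I do not have a characterization for infinite range when the type space is not compact, or when local IC is not uniform and ties are unrestricted. Examples~\ref{x:noncompact} and~\ref{x:ties} show that the conditions of this paper are not sufficient in those cases.

\appendix

\section{Main Appendix}\label{a:proofs}

\subsection{Proof of Proposition~\ref{p:finite}}

The first lemma records KK's construction. In it, $B$ is finite, or is compact and \eqref{e:C} holds. Two sets are \emph{separated} if each is disjoint from the other's closure.

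\begin{lemma}\label{l:construct}
Suppose $B$, $P\subset W(a,B)$, and $Q:=S(a,B)\setminus P$ are nonempty. Let $m$ assign $a$ to types in $P$, and to every other type one of its best actions in $B$. Then $m$ is not IC. It is locally IC if $P$ and $Q$ are separated. Under \eqref{e:C}, it is uniformly locally IC if $\cl P\cap\cl Q=\emptyset$.
\end{lemma}

\begin{proof}
Type $\theta$ envies $\theta'$ exactly when $\theta\in Q$ and $\theta'\in P$. If the two sets are separated, take $N_\theta=\Theta\setminus\cl Q$ for $\theta\in P$, $N_\theta=\Theta\setminus\cl P$ for $\theta\in Q$, and $N_\theta=\Theta$ otherwise. Under \eqref{e:C}, disjoint closed sets are at positive distance.
\end{proof}

\begin{proof}[Proof that statement 2 implies statement 1]
Both conditions hold for $B=\emptyset$, as $\Theta$ is connected. If $S(a,B)$ is disconnected, split it into nonempty separated sets $P$ and $Q$. If \eqref{e:thin} fails, let $P=\{\theta\}$ for some $\theta\in W(a,B)\setminus\cl S(a,B)$. In either case Lemma~\ref{l:construct} contradicts statement 2.
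\end{proof}

\begin{proof}[Proof that statement 1 implies statement 2]
Let $m$ be locally IC with finite range $R$. Fix a type $\theta_0$, let $M$ be the set of its best actions in $R$, and suppose $m(\theta_0)\notin M$.

Call a pair $(b,L)$ with $b\in M$ and $L\subset R$ \emph{admissible} if $S(b,L)\ne\emptyset$ and some type in $W(b,L)$ receives $b$. Each pair $(b,\emptyset)$ with $b\in M$ is admissible. Choose an admissible pair $(b,L)$ that maximizes
\[
\big(|L\setminus M|,\ |L\cap M|\big)
\]
lexicographically, and let $\theta_1\in W(b,L)$ receive $b$. Put
\[
K:=S(b,L)\cup\{\theta_0,\theta_1\},\qquad M':=\{b'\in M:S(b',L)=S(b,L)\},
\]
and $P:=\{\theta\in K:m(\theta)\in M'\}$. Both $\theta_0$ and $\theta_1$ lie in $W(b,L)\subset\cl S(b,L)$, so $K$ is connected. Also $\theta_1\in P$ and $\theta_0\notin P$. The sets $P$ and $K\setminus P$ cannot both be open in $K$. Hence there are $\theta\in P$ and $\theta'\in K\setminus P$ with $\theta'\in N_\theta$ or $\theta\in N_{\theta'}$. Neither of these types envies the other.

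Write $a:=m(\theta)\in M'$ and $c:=m(\theta')\notin M'$. Either $\theta=\theta_1$ or $\theta\in S(b,L)=S(a,L)$, so $\theta\in W(a,L)$. Since $\theta_0$ envies $\theta$, we have $\theta'\ne\theta_0$, so $\theta'\in S(a,L)$. The absence of envy now gives
\[
\theta\in W(a,L\cup\{c\}),\qquad \theta'\in W(c,L\cup\{a\}),\qquad a,c\notin L.
\]

Suppose $c\notin M$, and let $L':=(L\setminus M)\cup\{c\}$. Then $\theta_0\in S(a,L')$ and $\theta\in W(a,L')$. So $(a,L')$ is admissible and $|L'\setminus M|>|L\setminus M|$, contrary to maximality.

Thus $c\in M$. By maximality, neither $(a,L\cup\{c\})$ nor $(c,L\cup\{a\})$ is admissible. This forces
\[
S(a,L\cup\{c\})=\emptyset\qquad\text{and}\qquad S(c,L\cup\{a\})=\emptyset.
\]
The first equality says that all types in $S(a,L)$ weakly prefer $c$ to $a$, so $S(a,L)\subset S(c,L)$. The second gives the reverse inclusion. Hence $c\in M'$, a contradiction.
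\end{proof}

\subsection{Proofs of Propositions~\ref{p:main} and~\ref{p:uniform}}

Assume \eqref{e:C}. Given a precompact, locally IC mechanism $m$, write $R:=\cl m(\Theta)$, which is compact, and $V(\theta):=u(m(\theta),\theta)$. The function $V$ is continuous, because for $\theta'\in N_\theta$,
\[
u(m(\theta),\theta')\le V(\theta')\le V(\theta)+\max_{x\in R}|u(x,\theta')-u(x,\theta)|.
\]
The uniform case comes first, since the general case is reduced to it.

\begin{proof}[Proof of Proposition~\ref{p:uniform}]
Assume statement 2. If \eqref{e:thin} fails for a compact menu, Lemma~\ref{l:construct} applies with $P$ a single point of $W(a,B)\setminus\cl S(a,B)$. So indifferences are strongly thin. Next suppose $S(a,B)\ne\emptyset$ and $W(a,B)$ is the disjoint union of nonempty closed sets $P$ and $P'$. As $S(a,B)$ is dense in $W(a,B)$, the set $Q=S(a,B)\cap P'$ is nonempty, and the lemma again contradicts statement 2. This proves statement 1.

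Now assume statement 1. Let $m$ be precompact and uniformly locally IC with radius $r$. Suppose it is not IC, so that the open set $\Omega:=\{U_R>V\}$ is nonempty.

\medskip\noindent\emph{Step 1: some $\theta_0\in\Omega$ has best actions in $R$ that all share the same utility function.}
This is a genericity argument in the manner of \citet{Fort}. Let $B_1,B_2,\dots$ be the closures of the members of a countable base of $R$. The sets $T_j:=\{U_{B_j}=U_R\}$ are closed, so their boundaries are nowhere dense. By Baire's theorem, some $\theta_0\in\Omega$ lies on none of these boundaries. Let $M$ be the compact set of its best actions in $R$.

Suppose $b,b'\in M$ and $u(b,\eta)>u(b',\eta)$ for some type $\eta$. Choose $j$ with $b'\in B_j$ and $\eta\in S(b,B_j)$. Then $\theta_0\in T_j$, and $\theta_0\in W(b,B_j)\subset\cl S(b,B_j)$. Since $S(b,B_j)$ is disjoint from $T_j$, the type $\theta_0$ is on the boundary of $T_j$, a contradiction.

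\medskip\noindent\emph{Step 2: a maximal menu.}
Fix $b\in M$. Let $T$ be the set of types $\theta$ for which there are $\theta_k\to\theta$ with $\dist(m(\theta_k),M)\to0$. This set is closed, and it is nonempty by compactness of $\Theta$. Continuity and Step 1 give $V=u(b,\cdot)$ on $T$. In particular $\theta_0\notin T$. For $\theta\in T$, let
\[
L(\theta):=\{x\in R:u(x,\theta)\le u(b,\theta)\}.
\]
Uniform local IC, applied at $\theta$ and along the sequence $\theta_k$, gives
\begin{equation}\label{e:near}
m(\eta)\in L(\theta)\quad\text{and}\quad V(\eta)\ge u(b,\eta)\qquad\text{whenever }\theta\in T\text{ and }\dist(\eta,\theta)<r.
\end{equation}
If $\{L(\theta_i)\}_i$ is a chain under inclusion, the sets $T\cap W(b,L(\theta_i))$ are nested, nonempty, and compact. Any common point $\theta$ has $L(\theta)\supset L(\theta_i)$ for all $i$. By Zorn's lemma, there is $\theta^*\in T$ such that $L:=L(\theta^*)$ is maximal in $\{L(\theta):\theta\in T\}$.

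Let $K:=W(b,L)$, which contains $\theta^*$ and $\theta_0$. By Step 1, $K$ is the intersection of the sets $W(b,F)$ over finite $F\subset L\setminus M$. Each of these is connected, because $\theta_0\in S(b,F)$. The intersection of a downward directed family of compact connected sets is connected. So $K$ is connected.

\medskip\noindent\emph{Step 3: $T\cap K$ is open in $K$.}
Let $\theta\in T\cap K$. Then $L(\theta)\supset L$, so $L(\theta)=L$. Take $\theta'\in K$ with $\dist(\theta',\theta)<r$. For $\delta>0$, the menu $L_\delta:=\{x\in L:\dist(x,M)\ge\delta\}$ is compact, $\theta_0\in S(b,L_\delta)$, and $\theta'\in W(b,L_\delta)$. Strongly thin indifferences provide $\eta\in S(b,L_\delta)$ with $\dist(\eta,\theta')<\delta$ and $\dist(\eta,\theta)<r$. By \eqref{e:near}, $m(\eta)\in L$ and $V(\eta)\ge u(b,\eta)>U_{L_\delta}(\eta)$. Hence $\dist(m(\eta),M)<\delta$. Letting $\delta\to0$ shows $\theta'\in T$.

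Thus $T\cap K$ is nonempty, closed, and open in $K$. It follows that $\theta_0\in K\subset T$, a contradiction.
\end{proof}

\begin{lemma}\label{l:singular}
Suppose $u$ has connected choice and strongly thin indifferences. Let $m$ be precompact and locally IC, and suppose it has the following property.
\begin{enumerate}
\item[\textup{(P)}] Whenever $u(a,\theta)\ge V(\theta)$ and $\e>0$, there is a compact menu $G$ with $U_G\ge V$ on a neighborhood of $\theta$ and $U_G\le u(a,\cdot)+\e$ on $\Theta$.
\end{enumerate}
Then $m$ is IC.
\end{lemma}

\begin{proof}
A set lying between a connected set and its closure is connected, so statement 1 of Proposition~\ref{p:uniform} holds. Let $Z$ be the closed set of types that have no neighborhood on which $m$ is IC. By that proposition, it suffices to show $Z=\emptyset$. Suppose $Z\ne\emptyset$.

Taking a finite union of the menus in (P) gives the following.
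\begin{enumerate}
\item[(P$'$)] If $H\subset\Theta$ is closed, $B$ is compact, $U_B\ge V$ on $H$, and $\e>0$, there is a compact menu $G$ with $U_G\ge V$ on an open set containing $H$ and $U_G\le U_B+\e$ on $\Theta$.
\end{enumerate}

\noindent\emph{Step 1: if $B$ is compact, $U_B\ge V$ on $Z$, and $U_B\le V$ on an open set $O$, then $O\cap Z=\emptyset$.}
Given $\e>0$, take $G$ from (P$'$) with $H=Z$. Let $m_\e(\theta):=m(\theta)$ if $V(\theta)>U_G(\theta)$, and otherwise let $m_\e(\theta)$ be a best action for $\theta$ in $G$. Payoffs under $m_\e$ are $\max\{V,U_G\}$, so nobody envies a type that receives an action in $G$. Hence $m_\e$ is IC on an open set containing $Z$, and also on every set on which $m$ is IC. It is therefore uniformly locally IC. It is precompact, so it is IC.

Let $\Psi:=\max\{V,U_B\}$. If $V(\theta)>U_B(\theta)$, then $m_\e(\theta)=m(\theta)$ for all small $\e$, and so $u(m(\theta),\cdot)\le\Psi+\e$. Thus $u(m(\theta),\cdot)\le\Psi$ for every such $\theta$. Consequently the compact menu
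\[
B':=B\cup\cl m(\{V>U_B\})
\]
satisfies $U_{B'}=\Psi$.

Now take any $\theta\in O$. Since $V(\theta)=\Psi(\theta)$, we have $\theta\in W(m(\theta),B')$. Local IC gives $u(m(\theta),\cdot)\le V\le\Psi$ on $N_\theta$, so $\theta\notin\cl S(m(\theta),B')$. By strongly thin indifferences, $S(m(\theta),B')$ is empty. In particular $u(m(\theta),\cdot)\le\Psi=V$ on $O$. So $m$ is IC on $O$, and $O\cap Z=\emptyset$.

\medskip\noindent\emph{Step 2: a nested sequence.}
Let $O_1,O_2,\dots$ be a countable base of $\Theta$. Define the compact sets
\[
C_j:=\{a\in R:u(a,\cdot)\le V\text{ on }O_j\},\qquad H_j:=\{U_{C_j}\ge V\}.
\]
If $\theta\in O_j\subset N_\theta$, then $m(\theta)\in C_j$ and so $\theta\in H_j$. Therefore
\begin{equation}\label{e:cover}
\Theta=\bigcup_j(O_j\cap H_j).
\end{equation}
For a compact menu $F$, put $Z_F:=\{z\in Z:U_F(z)<V(z)\}$. I claim that if $Z_F\ne\emptyset$, then for each $j$ there is a compact menu $F'\supset F$ with
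\[
Z_{F'}\ne\emptyset\qquad\text{and}\qquad(\cl Z_{F'})\cap O_j\cap H_j=\emptyset.
\]
If $Z_F\cap O_j=\emptyset$, take $F'=F$. Otherwise the open set $O:=O_j\cap\{U_F<V\}$ meets $Z$, and $U_{F\cup C_j}\le V$ on $O$. By Step 1, there must be $z\in Z$ with $U_{F\cup C_j}(z)<V(z)$. Choose $\e>0$ with $U_{C_j}(z)+\e<V(z)$. Apply (P$'$) to $H_j$ and $C_j$ to obtain $G$, and let $F':=F\cup G$. Then $z\in Z_{F'}$, and $Z_{F'}$ is disjoint from an open set containing $H_j$. This proves the claim.

Start from $F_0=\emptyset$, for which $Z_{F_0}=Z$, and apply the claim for $j=1,2,\dots$ in turn. This gives decreasing, nonempty, compact sets $\cl Z_{F_j}$. They have a common point, and it lies in none of the sets $O_j\cap H_j$. That contradicts \eqref{e:cover}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Statement 2 implies connected choice by Proposition~\ref{p:finite}, and strongly thin indifferences by Proposition~\ref{p:uniform}.

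For the converse, it suffices to verify (P). Let $u(a,\theta)\ge V(\theta)$ and $\e>0$. As $\Theta$ is compact and $u$ is continuous, $a$ has a neighborhood $E$ with $u(x,\cdot)\le u(a,\cdot)+\e$ for all $x\in\cl E$. If $u(x,\theta)>V(\theta)$ for some $x\in E$, take $G=\{x\}$.

Otherwise $u(a,\theta)=V(\theta)$, and $a$ cannot be improved for $\theta$ within $E$. By improvable ties, $a$ is the only action that gives $\theta$ the payoff $V(\theta)$. If $\theta_k\to\theta$, every cluster point of $m(\theta_k)$ gives $\theta$ that payoff, by continuity of $V$. Since $R$ is compact, $m(\theta_k)\to a$. Hence $m(N)\subset E$ for some neighborhood $N$ of $\theta$, and we can take $G=\cl m(N)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:mix}}

Recall that each action is identified with its utility function on $\Theta$. The set $A-A$ is convex and symmetric, so every member of $\D$ is a positive multiple of a difference of two actions. Moreover, for any $f_1,\dots,f_k\in\D$ there are an action $a$ and a finite menu $B$ with
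\begin{equation}\label{e:poly}
S(a,B)=\{f_1>0,\dots,f_k>0\},\qquad W(a,B)=\{f_1\ge0,\dots,f_k\ge0\}.
\end{equation}
Indeed, if $f_i$ is a positive multiple of $p_i-q_i$, let $a$ be the average of the $p_i$, and let $B$ consist of the actions $a+(q_i-p_i)/k$.

Let $e_\theta$ be the linear functional $f\mapsto f(\theta)$ on $\D$. It is nonzero, as $\theta$ is not totally indifferent. Two nonzero linear functionals have the same sign everywhere exactly when they are positive multiples of each other. So preference classes correspond to the rays of the cone
\[
\mathcal C:=\{te_\theta:t\ge0,\ \theta\in\Theta\},
\]
and closure under mixtures says that $\mathcal C$ is convex.

Write $K(\theta_0,\dots,\theta_k)$ for the set of types $\eta$ such that $e_\eta$ is a nonnegative combination of $e_{\theta_0},\dots,e_{\theta_k}$. Suppose these functionals are linearly independent. Choose $g_i\in\D$ with $g_i(\theta_i)=1$ and $g_i(\theta_j)=0$ for $j\ne i$. The coefficients of the combination are then the numbers $g_i(\eta)$. It follows that $K(\theta_0,\dots,\theta_k)$ is closed and that
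\begin{equation}\label{e:bary}
\lambda(\eta):=\frac{(g_0(\eta),\dots,g_k(\eta))}{g_0(\eta)+\dots+g_k(\eta)}
\end{equation}
maps it continuously into the $k$-dimensional simplex. The nonempty level sets of $\lambda$ are preference classes. If $\mathcal C$ is convex, $\lambda$ is onto.

I will use a standard fact: a compact metric space that maps continuously onto an interval, with connected level sets, is connected.\footnote{If it were split into two nonempty closed sets, each would be a union of level sets. Their images would split the interval into two nonempty closed sets.}

\begin{lemma}\label{l:mix}
Given thin indifferences, $u$ has connected choice if and only if $\mathcal C$ is convex and all preference classes are connected.
\end{lemma}

\begin{proof}
Assume connected choice. Take types $\theta,\theta'$, possibly equal, such that $e_{\theta'}$ is not a negative multiple of $e_\theta$. Then $\mathcal P:=\{f\in\D:f(\theta)>0,\ f(\theta')>0\}$ is nonempty, and
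\begin{equation}\label{e:K}
K(\theta,\theta')=\bigcap_{f\in\mathcal P}\{f\ge0\}.
\end{equation}
To see the nontrivial inclusion, let $\eta$ belong to the right side. Adding small multiples of a member of $\mathcal P$ shows that $f(\eta)\ge0$ whenever $f(\theta)\ge0$ and $f(\theta')\ge0$. Farkas' lemma then gives $\eta\in K(\theta,\theta')$.

By \eqref{e:poly}, connected choice, and thin indifferences, every finite intersection of sets on the right of \eqref{e:K} is compact and connected. Hence $K(\theta,\theta')$ is connected. Taking $\theta'=\theta$ shows that preference classes are connected. If $e_\theta$ and $e_{\theta'}$ are independent, the image of $K(\theta,\theta')$ under \eqref{e:bary} is connected and contains both vertices. So $\mathcal C$ contains all nonnegative combinations of $e_\theta$ and $e_{\theta'}$. For any two dependent functionals that conclusion is immediate. Thus $\mathcal C$ is convex.

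Conversely, let $\theta,\theta'\in S(a,B)$ with $B\ne\emptyset$. Then $e_{\theta'}$ is not a negative multiple of $e_\theta$, and $K(\theta,\theta')\subset S(a,B)$. The set $K(\theta,\theta')$ is either one preference class, or is mapped by \eqref{e:bary} onto an interval with connected level sets. In both cases it is connected. Hence $S(a,B)$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mix}]
Statement 2 implies statement 1 by Propositions~\ref{p:finite} and~\ref{p:uniform} and Lemma~\ref{l:mix}.

Assume statement 1, so that $u$ has connected choice. By compactness, there is a finite set $A_0\subset A$ such that no type is indifferent among all its members. Let $a_0$ be their average. Given a precompact, locally IC mechanism $m$, put $m':=(m+a_0)/2$, with payoff function $V'$. This mechanism is precompact and locally IC, and it is IC if and only if $m$ is. For each $\theta$, some $p\in A_0$ has $p(\theta)>a_0(\theta)$. The action $a^+:=(m(\theta)+p)/2$ then has $a^+(\theta)>V'(\theta)$. So if $a(\theta)\ge V'(\theta)$, the menu $G=\{(1-\delta)a+\delta a^+\}$ meets the requirements of (P) for small $\delta>0$. By Lemma~\ref{l:singular}, $m'$ is IC. This proves statement 2.

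\medskip\noindent\emph{Finite dimension.}
Suppose $\dim\D<\infty$ and indifferences are thin. Let $B$ be compact and nonempty, $\eta\in S(a,B)$, and $\theta\in W(a,B)$. The set $\{a-b:b\in B\}$ is compact in $\D$. For some $\delta>0$, it lies in the polytope obtained by intersecting a large cube with $\{f:f(\eta)\ge\delta,\ f(\theta)\ge0\}$. Let $f_1,\dots,f_k$ be the vertices of this polytope. The set $\{f_1>0,\dots,f_k>0\}$ contains $\eta$ and is contained in $S(a,B)$. By \eqref{e:poly} and thin indifferences, its closure contains $\theta$. So indifferences are strongly thin.

\medskip\noindent\emph{Distinct preferences.}
It remains to show that if $\mathcal C$ is convex and preference classes are singletons, every locally IC mechanism $m$ is IC. Take $\theta\ne\theta'$. If $e_\theta$ and $e_{\theta'}$ are independent, \eqref{e:bary} identifies $K(\theta,\theta')$ homeomorphically with $[0,1]$, and type $s\in[0,1]$ ranks actions by $su(\cdot,\theta)+(1-s)u(\cdot,\theta')$. When utility is affine in the type on a segment, local IC implies IC for any set of actions; this is a special case of KK's Proposition 1. So neither $\theta$ nor $\theta'$ envies the other.

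Otherwise $\theta$ and $\theta'$ have opposite preferences. Since $\Theta$ is connected, there is a third type $\eta$, and $e_\eta$ is a multiple of neither $e_\theta$ nor $e_{\theta'}$. By the previous paragraph, neither $\theta$ nor $\theta'$ envies $\eta$. Hence $u(m(\theta),\theta)\ge u(m(\eta),\theta)\ge u(m(\theta'),\theta)$, and symmetrically for $\theta'$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:affine}}

Strict dominance rules out totally indifferent types. Statement 2 clearly implies statement 1.

\begin{proof}[Proof that statement 1 implies $\dim\D\le n+1$ and statements 2 and 3]
By Proposition~\ref{p:finite} and Lemma~\ref{l:mix}, indifferences are thin, $\mathcal C$ is convex, and preference classes are connected. Suppose $\dim\D\ge n+2$.

If distinct types have distinct preferences, choose $n+2$ types with independent functionals. Then \eqref{e:bary} is a continuous bijection, and so a homeomorphism, from a compact subset of $\R^n$ onto a simplex of dimension $n+1$. This contradicts invariance of domain.

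If utility is differentiable, let $F:\Theta\to\R^{n+2}$ have linearly independent members of $\D$ as coordinates. The cone $\{tF(\theta):t\ge0,\ \theta\in\Theta\}$ is convex and spans $\R^{n+2}$, so it has positive Lebesgue measure. Since $F$ is differentiable and bounded, $\Theta$ is the increasing union of the sets
\[
\Theta_k:=\{\theta:\|F(\eta)-F(\theta)\|\le k\|\eta-\theta\|\text{ for all }\eta\in\Theta\}.
\]
The map $(t,\theta)\mapsto tF(\theta)$ is Lipschitz on each $[0,k]\times\Theta_k\subset\R^{n+1}$. So the cone has measure zero, a contradiction.

Hence $\dim\D\le n+1$, and Proposition~\ref{p:mix} gives statement 2. Let $a^*$ strictly dominate $a_*$, and extend $f_0:=a^*-a_*>0$ to a basis $f_0,\dots,f_k$ of $\D$, where $k\le n$. Define
\[
\varphi:=(f_1/f_0,\dots,f_k/f_0,0,\dots,0):\Theta\to\R^n.
\]
Expanding $a-a_*$ in the basis gives $(a-a_*)/f_0=v(a)\cdot\varphi+w(a)$, which ranks actions as $u$ does. The nonempty level sets of $\varphi$ are the preference classes. Its image is a linear image of the convex set $\{e\in\mathcal C:e(f_0)=1\}$. This proves statement 3.
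\end{proof}

\begin{proof}[Proof that statement 3 implies statement 1]
Each $S(a,B)$ is the preimage under $\varphi$ of a convex subset of $\varphi(\Theta)$. The preimage of a segment in $\varphi(\Theta)$ is connected, by the fact stated before Lemma~\ref{l:mix}. So $u$ has connected choice, and Proposition~\ref{p:finite} applies.

If distinct types have distinct preferences, $\varphi$ is injective, and so it is a homeomorphism onto its image. In that case, for $\eta\in S(a,B)$ and $\theta\in W(a,B)$, the types $\varphi^{-1}(s\varphi(\eta)+(1-s)\varphi(\theta))$ with $s\in(0,1]$ lie in $S(a,B)$ and tend to $\theta$ as $s\to0$. Thus thin indifferences follow from the representation.
\end{proof}

\section{Examples}\label{a:examples}

\paragraph{Details for Example~\ref{x:hotelling}.}
Let $a=(y,t)$, and let $B$ be a finite menu with $S(a,B)\ne\emptyset$. For $b=(y',t')\in B$, the utility difference is
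\[
g_b(\theta):=\|\theta-y'\|-\|\theta-y\|+t'-t.
\]
By the triangle inequality, $g_b$ does not decrease as $\theta$ moves straight toward $y$. So $S(a,B)$ contains $y$ and is star-shaped around it. This gives connected choice.

Next let $\theta\in W(a,B)$ with $\theta\ne y$, and let $\eta$ lie strictly between $\theta$ and $y$. Then $g_b(\eta)\ge g_b(\theta)\ge0$ for all $b\in B$. Suppose $g_b(\eta)=0$. Equality in the triangle inequality puts $\eta$ on the segment from $\theta$ to $y'$. If $y$ were on the segment from $\eta$ to $y'$, we would have $g_b(\eta)=g_b(y)>0$. So $y'\ne y$ lies on the segment from $\eta$ to $y$, and $t'-t=\|y-y'\|$. The strict triangle inequality then gives $g_b>0$ off the line through $\theta$ and $y$. Hence all types near $\eta$ and off that line belong to $S(a,B)$. Letting $\eta\to\theta$ gives thin indifferences.

The same example shows that precompactness is needed in Proposition~\ref{p:main}. Give the set of locations in $A$ the discrete metric, leaving the metrics on types and prices unchanged. Then \eqref{e:C} holds and ties are improvable. A compact menu has finitely many locations, and only the lowest price at each location matters. So indifferences are now strongly thin. The mechanism of Example~\ref{x:hotelling} is still locally IC and not IC, but it is no longer precompact.

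\begin{example}\label{x:noncompact}
Compactness of $\Theta$ is needed in Proposition~\ref{p:main}. Let $\Theta=\R\times[0,\infty)\times\R$, $A=[0,1]\times(-1,1)$, $p(\theta)=\sin^2\theta_3$, and
\[
u((y,t),\theta)=\theta_1y-\theta_2y^2-\sqrt{|y-p(\theta)|}-t.
\]
Utility is continuous and locally nonsatiated. The mechanism $m(\theta)=(p(\theta),0)$ is precompact. With $\Delta:=|p(\theta)-p(\theta')|$,
\[
u(m(\theta),\theta)-u(m(\theta'),\theta)\ge\sqrt\Delta-(|\theta_1|+2\theta_2)\Delta,
\]
so $m$ is IC on a neighborhood of each type. It is not IC: type $(2,0,0)$ gets payoff $0$, and would get $1$ from the action $(1,0)$.

Now let $a=(y,t)$, let $B$ be compact with $S(a,B)\ne\emptyset$, and put $d:=(2y,1,0)$. For $b=(y',t')\in B$, the difference $g_b:=u(a,\cdot)-u(b,\cdot)$ satisfies
\[
g_b(\theta+\lambda d)=g_b(\theta)+\lambda(y-y')^2\qquad(\lambda\ge0).
\]
If $y'=y$, then $g_b$ is a constant, which must be positive. So $\theta+\lambda d\in S(a,B)$ for all $\theta\in W(a,B)$ and $\lambda>0$. This gives strongly thin indifferences.

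For connectedness, let $\ell$ be the segment joining two types in $S(a,B)$. The open sets $\{(b,\eta)\in B\times\ell:g_b(\eta+\lambda d)>0\}$ increase with $\lambda$ and cover the compact set $B\times\ell$. So $\ell+\lambda d\subset S(a,B)$ for large $\lambda$. Together with the rays in direction $d$, this joins the two types by a path in $S(a,B)$.
\end{example}

\begin{example}\label{x:ties}
Improvable ties are needed in Proposition~\ref{p:main}. Start from Example~\ref{x:noncompact}. Add a disjoint interval of actions $c_s$, $s\in(0,1)$, with $u(c_s,\theta)=s-3-2\|\theta\|$. Every type in $\Theta$ strictly prefers each old action to each new one. Let $\hat\Theta:=\Theta\cup\{\infty\}$ be the one-point compactification, which is homeomorphic to a closed ball in $\R^3$. Define
\[
\hat u(a,\theta):=\frac{u(a,\theta)}{1+\|\theta\|^2}\quad\text{for }\theta\in\Theta,\qquad\hat u(a,\infty):=0.
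\]
Since $|u(a,\theta)|\le3+2\|\theta\|$, the function $\hat u$ is continuous, and \eqref{e:C} holds. Every type other than $\infty$ is locally nonsatiated.

For a nonempty compact menu $B$, each nonempty $S(a,B)$ is either $\Theta$ or one of the sets in Example~\ref{x:noncompact}. It is connected, dense in $W(a,B)\cap\Theta$, and unbounded, so its closure also contains $\infty$. Hence $\hat u$ has connected choice and strongly thin indifferences.

Extend the mechanism by $m(\infty)=c_{1/2}$. Type $\infty$ neither envies nor is envied by anyone. The extended mechanism is precompact and locally IC, but not IC.
\end{example}

\end{document}
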